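\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\E{\mathcal{E}}
\def\C{\mathcal{C}}
\def\Z{\mathbb{Z}}
\def\RR{\mathbb{R}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{A sharp decomposition theorem for invertible substitutions on any finite alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe the invertible substitutions on $n$ letters for every $n$. If $n\ge3$, a substitution is invertible if and only if, up to an inner automorphism, it is a product of basic morphisms between directed graphs of rank $n$ with at most $2n-3$ edges. The case $n=3$ is the theorem of Tan, Wen and Zhang. The bound is optimal even when arbitrary factors are allowed: a finite set of endomorphisms of a free monoid on $N$ letters can generate all invertible substitutions on $n$ letters, up to inner automorphisms, if and only if $N\ge 2n-3$. Without inner automorphisms the threshold is $2n-2$. We also show that for $n\ge4$ the matrices of invertible substitutions form a monoid which is not finitely generated.
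\end{abstract}

\section{Introduction}

A substitution is an endomorphism of a finitely generated free monoid. It is invertible when it induces an automorphism of the free group. Invertible substitutions arise in the theory of Sturmian words, in symbolic dynamics and in the geometry of tilings \cite{Fogg,Ei}, and a basic problem is to build all of them from finitely many pieces.

On two letters, Wen and Wen \cite{WW} proved that permutations and Fibonacci substitutions suffice. On three letters no finite set of substitutions suffices, as Wen and Zhang \cite{WZ} showed. Tan, Wen and Zhang \cite{TWZ} then proved that an inner automorphism is all that is missing: every invertible substitution on three letters becomes a product of permutations and Fibonacci substitutions after conjugation by a common prefix or suffix of its images. In particular its matrix is a product of non-negative elementary matrices.

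It is observed in \cite{TWZ} that the first statement fails on four letters, because of $(ab,acb,acc,d)$. This example does not say what should replace the theorem, and it does not contradict the statement on matrices. We know of no later answer to either question. Stallings' folds \cite{St} decompose any automorphism of a free group into simple maps between graphs, and they have been organized into finite automata for classes of train track maps (see \cite{Pf}). They do not by themselves tell how small the graphs can be kept, which is the point of the results above. Factorizations of general endomorphisms over a fixed alphabet are studied in \cite{BFR}.

In this paper we treat all alphabets. We show that a substitution on $n\ge3$ letters is invertible exactly when, after conjugation by a common prefix or suffix, it decomposes through directed graphs with at most $n-2$ vertices, that is, through alphabets of at most $2n-3$ letters. One more letter makes the conjugation unnecessary (Theorem \ref{thm1}). Neither number can be lowered, whatever finite set of factors is used and even if one passes to powers (Theorem \ref{thm2}). The three theorems of \cite{WW,WZ,TWZ} are special cases, and our proofs do not rely on them. Finally, the statement on matrices fails for every $n\ge4$, and no finite set of matrices can repair it (Theorem \ref{thm3}).

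\section{Preliminaries and notations}

Let $A$ be an alphabet of $n\ge2$ letters, $A^*$ the free monoid and $\Gamma_A$ the free group on $A$, and $\varepsilon$ the empty word. A substitution $\sigma$ is written as the list of its images $\sigma(a)$, $a\in A$. The Parikh vector of a word counts its letters, and the columns of the matrix $M_\sigma$ are the Parikh vectors of the images. We call $\sigma$ primitive if some power of $M_\sigma$ is positive. For $w\in\Gamma_A$ we put $I_w(u)=wuw^{-1}$. Recall that a surjection between free groups of the same finite rank is an isomorphism \cite{LS}.

\bigskip
\noindent{\bf $\bullet$ Graphs and morphisms}
\medskip

A \emph{graph} is a finite, strongly connected directed graph, with loops and multiple edges allowed. An edge $e$ has an origin $o(e)$ and a terminus $t(e)$. \emph{Paths} follow the orientation and are written as words in the edges, whereas \emph{walks} may also cross edges backwards. A \emph{cycle} is a non-empty closed path which does not meet itself. The \emph{rank} of a graph is the rank $|E|-|V|+1$ of its fundamental group. By counting its edges we view a closed path as an element of $H_1(G)\subset\Z^E$; it is then a sum of cycles.

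A \emph{morphism} $\varphi:G\to G'$ sends vertices to vertices, and each edge $e$ to a path, possibly empty, from $\varphi(o(e))$ to $\varphi(t(e))$. It is \emph{invertible} if it induces an isomorphism of fundamental groups. Let $R$ be the graph with one vertex and with edge set $A$. The invertible morphisms $R\to R$ are the invertible substitutions.

\bigskip
\noindent{\bf $\bullet$ Basic morphisms}
\medskip

The following morphisms are called \emph{basic}. All of them are invertible.
\begin{enumerate}
\item \emph{Isomorphisms} of graphs.
\item \emph{Fibonacci morphisms} $x\mapsto xy$ and $x\mapsto yx$, where $x\ne y$ are edges. The vertices and the other edges are fixed. In the first case the terminus of $x$ moves from $t(y)$ to $o(y)$. In the second its origin moves from $o(y)$ to $t(y)$.
\item \emph{Subdivisions} $e\mapsto e_1e_2$ of an edge by a new vertex.
\item \emph{Contractions} of an edge which is not a loop. The edge is sent to an empty path and its two ends are identified.
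\end{enumerate}

Suppose that two edges $x\neq y$ have the same origin and that $\varphi(x)=\varphi(y)u$. Then $\varphi=\varphi'\circ(x\mapsto yx)$, where $\varphi'(x)=u$ and $\varphi'=\varphi$ on the other edges. We call this, and the symmetric operation on suffixes, \emph{stripping}.

\bigskip
\noindent{\bf $\bullet$ Simple morphisms}

\begin{definition}
A morphism is \emph{$k$-simple} if it is a product of basic morphisms between graphs with at most $k$ vertices.
\end{definition}

The $1$-simple substitutions are the products of permutations and Fibonacci substitutions, which are called simple in \cite{TWZ}. A $k$-simple substitution is invertible, and the graphs in its decomposition have at most $n+k-1$ edges. For given $n$ and $k$ there are finitely many such graphs and finitely many basic morphisms between them, up to isomorphism.

\bigskip
\noindent{\bf $\bullet$ Labellings}
\medskip

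A \emph{labelling} of $G$ is an invertible morphism $\lambda:G\to R$, and $\lambda(P)$ is the label of the path $P$. Two labellings of $G$ are \emph{equivalent}, written $\lambda\sim\mu$, if there are elements $w_p\in\Gamma_A$, indexed by the vertices, such that
$$\mu(e)=w_{o(e)}\,\lambda(e)\,w_{t(e)}^{-1}\quad\text{for all edges }e.$$
This relation is preserved by composition on the right with invertible morphisms. For $G=R$ it means that $\mu=I_w\circ\lambda$ for some $w$.

\bigskip
\noindent{\bf $\bullet$ Auxiliary letters}

\begin{definition}
Let $B\supseteq A$ be a finite alphabet. A set $\mathbb S$ of endomorphisms of $B^*$ \emph{generates} a substitution $\sigma$ on $A$ if $\sigma$ is the restriction to $A^*$ of a product of elements of $\mathbb S$. It generates $\sigma$ \emph{up to conjugation} if it generates a substitution of the form $I_w\circ\sigma$, with $w\in\Gamma_A$.
\end{definition}

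The elements of $\mathbb S$ need not be invertible, and no graph is involved. An \emph{erasure} is an endomorphism which sends one letter to $\varepsilon$ and fixes the others.

\section{Main theorems}

The first theorem characterizes the invertible substitutions on any alphabet.

\begin{thm}\label{thm1}
Let $\sigma$ be a substitution on $n$ letters.

(1) If $n\ge3$, then $\sigma$ is invertible if and only if $I_w\circ\sigma$ is $(n-2)$-simple for some $w\in\Gamma_A$. One can choose $w$ so that $w$ is a common suffix, or $w^{-1}$ is a common prefix, of the images of $\sigma$.

(2) If $n\ge2$, then $\sigma$ is invertible if and only if it is $(n-1)$-simple.
\end{thm}

Part (1) for $n=3$ is the main theorem of \cite{TWZ}. Part (2) for $n=2$ is the theorem of \cite{WW}.

\begin{example}\label{ex1}
The substitution $(cd,\,ad,\,cb,\,(ab)^ma)$ on $\{a,b,c,d\}$ is $2$-simple. View it as a labelling of four loops at a vertex $0$. Subdivide the first loop by a vertex $1$ into edges labelled $c$ and $d$. Strip $d$ from $ad$ and $c$ from $cb$. We now have edges labelled $a,c$ from $0$ to $1$, edges labelled $b,d$ from $1$ to $0$, and a loop labelled $(ab)^ma$. Stripping the prefixes $a$ and $b$ alternately turns this loop into an edge from $1$ to $0$ with empty label, which we contract.
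\end{example}

The second theorem shows that no other choice of factors works with fewer letters.

\begin{thm}\label{thm2}
Let $n\ge3$ and let $B\supseteq A$ have $N$ letters.

(1) There is a finite set of endomorphisms of $B^*$ generating all invertible substitutions on $A$ up to conjugation if and only if $N\ge2n-3$.

(2) There is a finite set of endomorphisms of $B^*$ generating all invertible substitutions on $A$ if and only if $N\ge2n-2$.

In both cases, when the inequality holds one can take the permutations, the Fibonacci substitutions and the erasures. When it fails, for every finite set there is a primitive invertible substitution none of whose positive powers is generated (up to conjugation, in case (1)).
\end{thm}

\begin{rmk}
The proof shows that permutations, Fibonacci substitutions and erasures on $n+k-1$ letters generate every $k$-simple substitution. Hence the numbers $n-2$ and $n-1$ in Theorem \ref{thm1} are optimal. Since $2n-3>n$ for $n\ge4$, the invertible substitutions on four or more letters are not finitely generated modulo inner automorphisms. Part (2) with $n=N=3$ gives the result of \cite{WZ}.
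\end{rmk}

\begin{rmk}
With $N=2n$ one can generate any substitution, invertible or not: send each $a$ to a copy $a'$, then $a'$ to $\sigma(a)a'$, and erase the copies. Thus invertibility saves exactly three letters on this construction if conjugation is allowed, and two if it is not. The role of the graphs in Theorem \ref{thm1} is to ensure that only invertible substitutions are obtained.
\end{rmk}

Inner automorphisms do not change the matrix. So for $n\ge3$ the matrices of invertible substitutions are exactly those of $(n-2)$-simple substitutions. This description is also optimal. Let $n\ge4$, $k=n-2$ and $A=\{a,b,c_1,\dots,c_k\}$. Put $W_0=c_1\cdots c_k$. Let $W_i$ be obtained from $W_0$ by replacing $c_i$ with $a$ if $1\le i<k$, and with $b$ if $i=k$. Define
$$\sigma_m=\bigl(W_0,\,W_1,\dots,W_k,\,(a^{k-1}b)^m a\bigr).$$
For $n=4$ this is Example \ref{ex1}.

\begin{thm}\label{thm3}
Let $n\ge4$ and $m\ge3$. Then $\sigma_m$ is invertible, and its matrix $M$ has the following properties.

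(1) If $M=M'M''$ with non-negative integral $n\times n$ matrices, then $M'$ or $M''$ is a permutation matrix.

(2) $M$ is not the matrix of an $(n-3)$-simple substitution.

In particular $M$ is not a product of non-negative elementary matrices. No finitely generated monoid of non-negative integral $n\times n$ matrices contains the matrices of all invertible substitutions.
\end{thm}

\begin{rmk}
Infinite families of unimodular matrices with property (1) exist already in dimension three, by an example of Rivat (see \cite{Fogg}). By \cite{TWZ}, those do not come from invertible substitutions. We do not determine the analogue for matrices of the threshold in Theorem \ref{thm2}, where the factors would be arbitrary non-negative matrices of larger size.
\end{rmk}

\section{Proofs}

Lemmas \ref{nielsen}--\ref{bypass} lead to Theorem \ref{thm1}. Lemmas \ref{lift} and \ref{rich} and Proposition \ref{lower} lead to Theorem \ref{thm2}. The theorems themselves are proved at the end of the section.

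\bigskip
\noindent{\bf $\bullet$ Reducing a labelling}
\medskip

A graph is \emph{reduced} if all its in-degrees and out-degrees are at least $2$, and \emph{regular} if they all equal $2$. In a reduced graph of rank $n$ we have $2|V|\le|E|=|V|+n-1$. So it has at most $n-1$ vertices, with equality exactly when it is regular.

The first lemma is Nielsen's cancellation argument \cite{LS}. For $G=R$ it gives the patterns $(ux,uv,yv)$ and $(uxv,uv,y)$ on which the proof in \cite{TWZ} is based.

\begin{lem}\label{nielsen}
Let $\lambda$ be a labelling of a reduced graph $G$, and suppose that it is not an isomorphism. There are an edge $e$, a factorization $\lambda(e)=uv$, and edges $f,g\ne e$ with $t(f)=t(e)$ and $o(g)=o(e)$, such that $u$ is a prefix of $\lambda(g)$ and $v$ is a suffix of $\lambda(f)$. Moreover $|\lambda(f)|\ge|uv|$ if $f=g$.
\end{lem}

\begin{proof}
For an edge $x$, let $p(x)$ be the greatest length of a common prefix of $\lambda(x)$ and the label of another edge with the same origin. Define $s(x)$ in the same way with suffixes and termini.

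Suppose that $p(x)+s(x)<|\lambda(x)|$ for all $x$. When the label of a walk without backtracking is freely reduced, at least one letter of each edge survives. Hence each letter of $A$ is the label of a loop at a given vertex. As $G$ has rank $n$ and every edge lies on a cycle, there is no other edge. So $\lambda$ is an isomorphism, a contradiction.

Choose $e$ with $p(e)+s(e)\ge|\lambda(e)|$ and with $|\lambda(e)|$ minimal. This gives $u,v,f,g$. If $f=g$ and $|\lambda(f)|<|uv|$, then $p(f)+s(f)\ge|uv|>|\lambda(f)|$, against minimality.
\end{proof}

Given edges $f,g\neq e$ with $t(f)=t(e)$ and $o(g)=o(e)$ in any graph $G$, the \emph{pinch} $\pi:G\to G^+$ is defined by
$$e\mapsto e_1e_2,\qquad g\mapsto e_1g,\qquad f\mapsto fe_2\qquad(f\mapsto e_1fe_2\ \text{ if }f=g).$$
It is a subdivision followed by two Fibonacci morphisms; in the language of folds, it consists of two partial folds which meet inside $e$ (compare the tripod folds of \cite{Pf}). The graph $G^+$ has one new vertex $*$, which is the terminus of $e_1$ and $f$ and the origin of $e_2$ and $g$.

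The \emph{twist} along a loop $y$ is the morphism $G\to G$ which sends each edge $x\ne y$ with $t(x)=t(y)$ to $xy$. It is a product of Fibonacci morphisms.

Let $\C(\lambda)$ be the set of conjugacy classes in $\Gamma_A$ of labels of closed paths. It depends only on the equivalence class of $\lambda$, and $\C(\lambda\circ\varphi)\subseteq\C(\lambda)$.

\begin{lem}\label{step}
Under the hypotheses of Lemma \ref{nielsen}, there are a reduced graph $G'$, a labelling $\lambda'$ of $G'$ and a morphism $\varphi:G\to G'$ such that
$$\lambda\sim\lambda'\circ\varphi\qquad\text{and}\qquad\C(\lambda)\subsetneq\C(\lambda').$$
The morphism $\varphi$ is a pinch, a contraction or a Fibonacci morphism. If $G$ is regular, it is a contraction or a twist.
\end{lem}

\begin{proof}
Lemma \ref{nielsen} gives $\lambda=\lambda^+\circ\pi$, where $\pi$ is a pinch, $\lambda^+(e_1)=u$ and $\lambda^+(e_2)=v$. The path $fg$ of $G^+$ extends to a closed path. This is not a rotation of the image of a closed path of $G$, since in such an image $f$ is always followed by $e_2$. Closed paths have no backtracking, so they are freely homotopic only when they differ by a rotation. Hence $\C(\lambda)\subsetneq\C(\lambda^+)$.

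Suppose that an edge $x$, not a loop, is the only edge leaving $o(x)$. Erase its label and append that label to the labels of all edges entering $o(x)$. The result is an equivalent labelling which factors through the contraction of $x$. The symmetric statement holds if $x$ is the only edge entering $t(x)$. We apply this to $e_1$ and $e_2$. Let $d^+$ be the out-degree of $o(e)$ in $G$, and $d^-$ the in-degree of $t(e)$ in $G$.

\textsl{Case 1.} $d^+\ge3$ and $d^-\ge3$. Then $G^+$ is reduced, and we take $\varphi=\pi$.

\textsl{Case 2.} $d^+=d^-=2$ and $e$ is not a loop. Contract $e_1$ and $e_2$. The resulting $\varphi$ is the contraction of $e$.

\textsl{Case 3.} $d^+=2$, and either $d^-\ge3$ or $e$ is a loop. Contract $e_1$. The resulting $\varphi$ is $f\mapsto fe$.

\textsl{Case 4.} $d^+\ge3$ and $d^-=2$. Contract $e_2$. The resulting $\varphi$ is $g\mapsto eg$.

In each case $G'$ is reduced and $\C(\lambda^+)\subseteq\C(\lambda')$. If $G$ is regular, we are in Case 2, or in Case 3 with $\varphi$ the twist along $e$.
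\end{proof}

The next lemma allows us to avoid regular graphs.

\begin{lem}\label{bypass}
Let $G$ have $k$ vertices and let $\pi:G\to G^+$ be a pinch with $G^+$ regular. Let $\theta$ be a product of twists of $G^+$, and let $\kappa$ be the contraction of an edge $d$ of $G^+$. Then $\kappa\circ\theta\circ\pi$ is $k$-simple.
\end{lem}

\begin{proof}
As $G^+$ is regular and has at least two vertices, each vertex carries at most one loop. The twist along this loop changes only the other edge entering the vertex, which is not a loop. So the twists of $G^+$ commute.

A loop $y$ at a vertex other than $*$ is a loop of $G$ distinct from $e,f,g$. The twists $\theta_y$ of $G^+$ and $\theta_y'$ of $G$ along it satisfy $\theta_y\circ\pi=\pi\circ\theta_y'$, and $\theta'_y$ is $k$-simple. There is a loop at $*$ only if $f=g$. We may therefore assume that $\theta$ is the identity if $f\neq g$, and that $\theta$ is $e_1\mapsto e_1f^j$, with $j\ge0$, if $f=g$.

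\textsl{Case 1.} $d$ does not meet $*$. Then $d$ is an edge of $G$ distinct from $e,f,g$, and it is not a loop. We obtain the same morphism by contracting $d$ first, then pinching, then twisting at $*$. No graph with more than $k$ vertices occurs.

\textsl{Case 2.} $d$ meets $*$. Then $\kappa\circ\theta\circ\pi$ is bijective on vertices and fixes the edges other than $e,f,g$. If $f\ne g$, it sends $(g,e,f)$ to $(e_1g,e_1e_2,fe_2)$ with one of the four letters erased, that is, to one of
$$(g,e_2,fe_2),\quad(e_1g,e_1,f),\quad(e_1,e_1e_2,fe_2),\quad(e_1g,e_1e_2,e_2).$$
If $f=g$, it sends $(e,f)$ to $(f^je_2,f^{j+1}e_2)$ or to $(e_1f^j,e_1f^{j+1})$. Since the morphism is bijective on vertices, edges whose images start (or end) with the same edge have the same origin (or terminus). In all six cases, repeated stripping leads to an isomorphism, and it does not change the number of vertices.
\end{proof}

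\bigskip
\noindent{\bf $\bullet$ Substitutions which need many letters}
\medskip

Let $n\ge3$, $k=n-2$ and $A=\{a,b,c_1,\dots,c_k\}$. Let $X_0$ be the graph with vertex set $\Z/k\Z$ and with two edges $x_i,y_i$ from $i-1$ to $i$, for $1\le i\le k$. Let $X$ be $X_0$ together with a loop $z$ at $0$. It has rank $n$. Put
$$\lambda(x_i)=a\ \ (i<k),\qquad\lambda(x_k)=b,\qquad\lambda(y_i)=c_i,\qquad\lambda(z)=a.$$
The labels of the cycles at $0$ generate $\Gamma_A$, so $\lambda$ is a labelling.

Let $\E$ be the monoid of invertible morphisms $\psi:X\to X$ which fix the vertices, such that $\psi(e)$ ends with $e$ for every edge $e$ and begins with $e$ for every $e\ne z$. For a closed path $\gamma$ of $X_0$ at $0$, it contains $\theta_\gamma:z\mapsto\gamma z$. For an edge $e$ of $X_0$, choose a cycle $uev$ of $X_0$ at $0$. Then $\E$ also contains
$$\eta_e:\quad e\mapsto evzue,\qquad z\mapsto uevz.$$
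Indeed, on walks $\eta_e$ is the invertible map $e\mapsto(u^{-1}zu)e$ followed by $\theta_{uev}$. Let $\eta\in\E$ be the product of all the $\eta_e$, in any order. Every path $\eta(e)$ contains $z$.

For $\mu\in\lambda\circ\E$, let $X[\mu]$ be the graph obtained by subdividing each edge $e$ of $X$ into $|\mu(e)|$ edges of length one, labelled by the letters of $\mu(e)$. We call its vertices \emph{points}, the original vertices \emph{nodes}, and the subdivided original edges \emph{arcs}. Each $\psi\in\E$ induces a label-preserving map $X[\mu\circ\psi]\to X[\mu]$. By the definitions of $\lambda$ and $\E$:
\begin{equation}\label{det}
\parbox{0.85\textwidth}{in $X[\mu]$, edges entering the same point have different labels, and the labels of the arcs $x_i$ and $y_i$ begin with different letters.}
\end{equation}

The morphism in the next lemma plays the part of the legalizing maps of Coulbois and Lustig \cite{CL}.

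\begin{lem}\label{lift}
There is $\chi\in\E$ with the following property. For every $\mu\in\lambda\circ\E$ there is an integer $D(\mu)$ such that any two paths of $X[\mu\circ\chi]$ with the same label, of length at least $D(\mu)$, have the same image in $X[\mu]$.
\end{lem}

\begin{proof}
Let $h=\max_e|\eta(e)|$, $\gamma=(x_1\cdots x_k)^{2h}y_1\cdots y_k$ and $\chi=\theta_\gamma\circ\eta$.

\medskip
\noindent\textsl{Claim.} If $P,Q$ are infinite paths of $X$ with the same origin and $\chi(P)\ne\chi(Q)$, then the first edges at which $\chi(P)$ and $\chi(Q)$ differ both lie in $X_0$.
\medskip

Remove the longest common prefix of $\eta(P)$ and $\eta(Q)$. If neither remainder begins with $z$, the claim is clear. Otherwise the remainders are $z\cdots$ and $\delta z\cdots$, where $\delta$ is a path of $X_0$ with $0<|\delta|<2h$. Their images under $\theta_\gamma$ are $\gamma z\cdots$ and $\delta\gamma z\cdots$. The first $|\gamma|$ edges of both lie in $X_0$. In position $2hk+1$ the first has $y_1$ and the second has some $x_i$. This proves the claim.

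By \cite{St}, the labelling $X[\mu\circ\chi]\to R$ is a product of folds followed by an isomorphism. Since it is invertible, each fold identifies two edges with the same origin and different termini, or with the same terminus and different origins. For a fold of the first kind, the image of a path determines the origins of all its edges, hence all its edges except possibly the last. For the second kind it determines all edges except possibly the first. Let $D(\mu)$ exceed the number of folds. Then two paths as in the statement pass through the same point at the same moment.

Before that moment their images in $X[\mu]$ agree, by the first part of (\ref{det}). After it the paths run together until they end or reach a node, from which we extend them to infinite paths. By the claim, their images could only separate along a pair of arcs $x_i,y_i$. The second part of (\ref{det}) excludes this as long as the labels agree.
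\end{proof}

\begin{lem}\label{rich}
For every $r\ge1$ there are $\rho_r\in\E$ and a finite set $\Omega_r$ of non-empty closed paths of $X$ such that:

(i) $\Omega_r$ contains all closed paths of $X_0$ of length $k$ or $2k$, and a closed path through all the edges of $X$. In particular it spans $H_1(X;\RR)$.

(ii) $\rho_r(e)$ contains $\omega^r$, for every edge $e$ and every $\omega\in\Omega_r$.
\end{lem}

\begin{proof}
Let $\Omega$ be the set of closed paths of $X_0$ of length $k$ or $2k$. Choose a closed path $\gamma$ of $X_0$ at $0$ which contains the $r$-th power of each of them, and put $\psi=\theta_\gamma\circ\eta$. Every $\psi(e)$ contains $\gamma z$. Take $\rho_r=\psi^2$ and $\Omega_r=\Omega\cup\{\psi(x_1\cdots x_k)\}$.
\end{proof}

\begin{prp}\label{lower}
For every integer $C\ge2$ there is a primitive invertible substitution $\sigma$ on $A$ with the following property. Suppose that a substitution $\tau=I_w\circ\sigma^l$, with $l\ge1$, is generated by endomorphisms of $B^*$ which send letters to words of length at most $C$. Then $|B|\ge2n-3$. If $w=\varepsilon$, then $|B|\ge2n-2$.
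\end{prp}

\begin{proof}
A factorization of $\tau$ cuts its images into smaller and smaller pieces. We select one moment of this process and bound the number of distinct pieces from below by the dimension of a vector space.

\medskip
\noindent\textsl{Step 1. Construction of $\sigma$.} Put $\lambda_0=\lambda$. Given $\lambda_j$, choose an integer $T_j$ with
$$T_j\ge D(\lambda_j),\qquad T_j>24n,\qquad T_j\ge CT_{j-1}\ \text{ if }j\ge1,$$
and put $\lambda_{j+1}=\lambda_j\circ\chi\circ\rho_{3T_j}$. Write $Y_j=X[\lambda_j]$, and let $L_j$ be the greatest length of an arc of $Y_j$. We have label-preserving maps $Y_{j+1}\to X[\lambda_j\circ\chi]\to Y_j$.

The image in $Y_j$ of any arc of $Y_{j+1}$ contains $\chi(\omega)^{3T_j}$ for all $\omega\in\Omega_{3T_j}$, and one of the paths $\chi(\omega)$ covers $Y_j$. Hence every arc of $Y_{j+1}$ has length at least $3T_jL_j$. For the same reason we can choose points $p_j\in Y_j$ successively, so that $p_{j+1}$ is mapped to $p_j$ and lies at distance at least $T_jL_j$ from all nodes of $Y_{j+1}$. (Distances ignore the orientation.)

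Let $J=6n+1$. The group $\pi_1(Y_J,p_J)$ has a basis consisting of closed paths, as for any strongly connected graph (see \cite{Kh}). To see this, build the graph from $p_J$ by repeatedly adding a path which meets the part already built only in its ends. Close each new path up at $p_J$ by paths of that part.

Let the images of $\sigma$ be the labels of such a basis. Then $\sigma$ is invertible, and all entries of $M_\sigma$ are positive. The images of $\sigma^l=\sigma\circ\sigma^{l-1}$ are again the labels of a basis of closed paths at $p_J$, and the images of $\tau$ are rotations of them. We therefore regard the images of $\tau$ as closed paths of $Y_J$. They form a basis of $H_1(Y_J)$, they have length at least $3T_{6n}L_{6n}$, and they start at $p_J$ if $w=\varepsilon$.

\medskip
\noindent\textsl{Step 2. Choice of a moment.} We may assume that $N=|B|<2n$. Let $\tau$ be the restriction of $\tau_s\circ\cdots\circ\tau_1$. For $0\le t\le s$ and $x\in A$, the formula
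$$\tau(x)=(\tau_s\circ\cdots\circ\tau_{t+1})\bigl(\tau_t\circ\cdots\circ\tau_1(x)\bigr)$$
cuts $\tau(x)$ into pieces, one for each letter of the inner word. We call the non-empty pieces the \emph{tiles} at time $t$. Each tile is a path of $Y_J$. The tiles at time $t$ have at most $N$ distinct labels, and each splits into at most $C$ tiles at time $t+1$. A \emph{run} is a sequence of consecutive tiles in one image of $\tau$.

For $0\le i\le6n$, call a run \emph{$i$-fine} if its tiles are shorter than $T_i$ and its total length is at least $2L_{i+1}$. At time $0$ there is no $i$-fine run for any $i$. At time $s$ there is a $0$-fine run. From now on, $t$ is the first time at which there is an $i$-fine run for some $i\le 6n$. We fix this $i$ and this run, which we call the fine run.

The image of the fine run in $Y_{i+1}$ contains a whole arc. So its image in $Y_i$ contains $\chi(\omega)^{3T_i}$ for each $\omega\in\Omega_{3T_i}$. If $\chi(\omega)$ has length $\ell$ in $Y_i$, this stretch contains more than $\ell$ ends of tiles, and two of them are at positions congruent modulo $\ell$. Thus:
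\begin{equation}\label{powers}
\parbox{0.85\textwidth}{for each $\omega\in\Omega_{3T_i}$, some consecutive tiles of the fine run are mapped in $Y_i$ onto a rotation of a positive power of $\chi(\omega)$.}
\end{equation}

\medskip
\noindent\textsl{Step 3. Long and short tiles.} One of the $2n$ disjoint intervals $[T_j,T_{j+3})$, $j=0,3,\dots,6n-3$, contains the length of no tile at time $t$. Fix such a $j$. Call a tile \emph{short} if its length is less than $T_j$, and \emph{long} otherwise.

Consider a run of short tiles. The tiles of time $t-1$ contained in it are shorter than $CT_j\le T_{j+1}$. By the choice of $t$, their total length is less than $2L_{j+2}$. The rest of the run consists of at most $2C$ short tiles. So the run has length less than $2L_{j+2}+2T_{j+1}\le3L_{j+2}$. In particular every image of $\tau$ contains a long tile.

Map all tiles to $Y=Y_{j+3}$. Since $j+3<J$, Lemma \ref{lift} shows that long tiles with the same label have the same image. Let $F$ be the part of $Y$ formed by the images of the short tiles and of the ends of all tiles. It is covered by fewer than $4n$ balls of radius $3L_{j+2}$, centred at the ends of the images of long tiles. So two points in one connected component of $F$ are at distance at most $24nL_{j+2}<T_{j+2}L_{j+2}$ in $Y$. By Step 1 we conclude:
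\begin{equation}\label{forest}
\parbox{0.85\textwidth}{$F$ is a forest, each of its components contains at most one node, and a component containing $p_{j+3}$ contains no node.}
\end{equation}

For a path $P$ of $Y$, let the vector $\alpha(P)$ count its passages through each edge outside $F$. As $F$ is a forest, $\alpha$ is injective on $H_1(Y;\RR)$.

\medskip
\noindent\textsl{Step 4. We have $i\ge j+3$.} Otherwise the fine run consists of short tiles. By (\ref{powers}) and Lemma \ref{rich}(i), the Parikh vectors of their labels span $\RR^n$. So the short tiles have at least $n$ labels. On the other hand, the images of $\tau$ give a basis of $H_1(Y)$, and $\alpha$ vanishes on short tiles. So the values of $\alpha$ on long tiles span a space of dimension at least $n$, and the long tiles have at least $n$ labels. This contradicts $N<2n$.

\medskip
\noindent\textsl{Step 5. The count.} From now on we use only the tiles of the image of $\tau$ which contains the fine run. Remove from $F$ the components which contain no end of these tiles, and define $\alpha$ with respect to the smaller forest. Let $q$ be the number of remaining components and $q'$ the number of nodes in them. By (\ref{forest}), $q'\le q$, and $q'\le q-1$ if $w=\varepsilon$.

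Let $P$ be a path of $Y$ with both ends in $F$. For each of the $k-q'$ nodes $v\notin F$, let $\beta_v(P)$ be the number of times $P$ passes from the arc $x_v$ to the arc $x_{v+1}$, with indices modulo $k$. Put $\Psi(P)=(\alpha(P),\beta(P))$. Then $\Psi$ is additive under concatenation of such paths, and it vanishes on short tiles. For an arbitrary closed path we define $\Psi$ by counting cyclically. This is invariant under rotation, and it agrees with the previous definition when the path starts in $F$.

Let $U$ be the real span of the values of $\Psi$ on the long tiles, so that $\dim U\le N$. Collapse each component of $F$ to a point and take the boundary of $\alpha$. This gives a linear map $\partial:U\to\RR^q$ which sends $\Psi(P)$ to the component where $P$ ends minus the component where it starts. Our tiles form a single path and link all $q$ components, so $\partial$ has rank $q-1$.

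Since $i\ge j+3$, the map $X[\lambda_i\circ\chi]\to Y_i\to Y$ is induced by some $\psi\in\E$. By (\ref{powers}), $\ker\partial$ contains $\Psi(\psi(\omega))$ for every $\omega\in\Omega_{3T_i}$. The $\alpha$-parts of these vectors span a space of dimension $n$.

Now fix a node $v\notin F$. Let $\xi$ and $\xi'$ be the cycles of $X_0$ at $v$ which use only $x$-edges and only $y$-edges respectively. The paths $\xi$, $\xi'$ and $\xi\xi'$ lie in $\Omega_{3T_i}$. As $\psi\in\E$, the path $\psi(\xi)$ begins with $x_{v+1}$ and ends with $x_v$, while $\psi(\xi')$ begins with $y_{v+1}$ and ends with $y_v$. Therefore
$$\Psi(\psi(\xi))+\Psi(\psi(\xi'))-\Psi(\psi(\xi\xi'))=(0,\mathbf 1_v),$$
where $\mathbf 1_v$ is the unit vector of index $v$. It follows that $\dim\ker\partial\ge n+k-q'$, and so
$$N\ge\dim U\ge(q-1)+(n+k-q')=2n-3+(q-q').$$
This gives both assertions.
\end{proof}

We can now prove the theorems.

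\bigskip
\noindent\textbf{Proof of Theorem \ref{thm1}:}
\medskip

Basic morphisms are invertible, so the conditions are sufficient. Let $\sigma$ be invertible.

(1) Apply Lemma \ref{step} repeatedly, starting from $(G_0,\lambda_0)=(R,\sigma)$. We get reduced graphs $G_j$, morphisms $\varphi_j:G_{j-1}\to G_j$ and labellings $\lambda_j$ with
$$\sigma\sim\lambda_j\circ\varphi_j\circ\cdots\circ\varphi_1.$$
Each $G_j$ has at most $n-1$ vertices. Every edge of $G_j$ lies on a cycle, so by invertibility it occurs in the image of some loop $a$ of $R$. The label of that image is a rotation of $\sigma(a)$. Hence the labels of edges have bounded length, and there are finitely many possible pairs $(G_j,\lambda_j)$ up to isomorphism. Since $\C(\lambda_j)$ increases strictly, the process stops at an isomorphism $\lambda_s$. Then
$$I_w\circ\sigma=\lambda_s\circ\varphi_s\circ\cdots\circ\varphi_1\quad\text{for some }w\in\Gamma_A.$$

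The graphs $G_0$ and $G_s$ have one vertex, and $1<n-1$. Consider a maximal block of consecutive graphs $G_j$ with $n-1$ vertices. These graphs are regular. The block is entered by a pinch of a graph with $n-2$ vertices, the morphisms inside it are twists, and it is left by a contraction. Applying Lemma \ref{bypass} to each block, we see that $I_w\circ\sigma$ is $(n-2)$-simple.

For the choice of $w$ we use induction on the total length of the images, as in \cite{TWZ}. Suppose that one image of $\sigma$ is a prefix or a suffix of another. Stripping gives $\sigma=\sigma'\circ\phi$, with $\phi$ a Fibonacci substitution and $\sigma'$ shorter. A common prefix or suffix of the images of $\sigma'$ is also one for $\sigma$. So the element $w$ found for $\sigma'$ serves for $\sigma$.

Otherwise, take the element $w$ found above. In the Cayley tree of $\Gamma_A$, a non-empty word $u\in A^*$ translates along the line through $\varepsilon$ labelled $\cdots uuu\cdots$, and $wuw^{-1}$ is cyclically reduced only if $w^{-1}$ lies on that line. So either $w^{-1}$ is a prefix of $\sigma(a)\sigma(a)\cdots$ for all $a$, or $w$ is a suffix of $\cdots\sigma(a)\sigma(a)$ for all $a$. If $w$ were longer than the shortest image, that image would be a prefix or a suffix of the others. Hence $w^{-1}$ is a common prefix or $w$ is a common suffix.

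\medskip
(2) Extend $\sigma$ by a new letter $d$, with $d\mapsto d$. The $n+1$ images have no non-empty common prefix or suffix. By (1), the extension is a product of basic morphisms $\varphi_j:G_{j-1}\to G_j$ between graphs with at most $n-1$ vertices.

Let $K_j$ be the subgraph of $G_j$ covered by the image of the loop $d$. The remaining factors send all its edges to powers of $d$, so $K_j$ has rank one. Also $\varphi_j(K_{j-1})=K_j$. Collapsing each $K_j$ to a point gives morphisms
$$\bar\varphi_j:G_{j-1}/K_{j-1}\to G_j/K_j$$
whose product is $\sigma$. It remains to check that they are basic. This is clear if $\varphi_j$ is an isomorphism or a subdivision.

Suppose that $\varphi_j$ contracts $e$. If $e\in K_{j-1}$, then $\bar\varphi_j$ is an isomorphism. Otherwise the ends of $e$ are not both in $K_{j-1}$, since $K_j$ has rank one. So $\bar\varphi_j$ is a contraction.

Suppose that $\varphi_j$ is $x\mapsto xy$; the case $x\mapsto yx$ is symmetric. If $y\in K_{j-1}$, then $\bar\varphi_j$ is an isomorphism. If $x,y\notin K_{j-1}$, it is a Fibonacci morphism. If $x\in K_{j-1}$ and $y\notin K_{j-1}$, then $t(y)\in K_{j-1}$, and $K_j$ has the one additional edge $y$. Its rank is one, so $o(y)\notin K_{j-1}$, and $\bar\varphi_j$ is the contraction of $y$. \hfill$\Box$

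\bigskip
\noindent\textbf{Proof of Theorem \ref{thm2}:}
\medskip

Consider a $k$-simple substitution, with $n+k-1\le N$. Name the edges of the successive graphs by distinct letters of $B$. A Fibonacci morphism is then the restriction of a Fibonacci substitution of $B^*$. So is a subdivision, which is $x\mapsto xy$ with $y$ a letter not in use. A contraction is the restriction of an erasure, and an isomorphism or a change of names is the restriction of a permutation. Theorem \ref{thm1} now shows that the inequalities are sufficient.

Conversely, given a finite set $\mathbb S$, let $C\ge2$ bound the lengths of the images of letters under its elements. Proposition \ref{lower} gives the remaining assertions. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm3}:}
\medskip

We have
$$W_1W_0^{-1}W_2W_0^{-1}\cdots W_{k-1}W_0^{-1}W_k=a^{k-1}b.$$
So the subgroup generated by the images contains $a$, and hence $b$. The elements $W_iW_0^{-1}$ give $c_1,\dots,c_{k-1}$ in turn, and $W_0$ gives $c_k$. Thus $\sigma_m$ is invertible.

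Let $w_0,\dots,w_k$ and $u$ be the columns of $M$. Each $w_i$ has coordinate sum $k$. A linear combination of the $w_i$ has all its $c$-coordinates zero exactly when it is a multiple of
\begin{equation}\label{rel}
w_1+\cdots+w_k-(k-1)w_0,
\end{equation}
which is the Parikh vector of $a^{k-1}b$.

\medskip
(1) Both factors are unimodular. The columns $v_1,\dots,v_n$ of $M'$ form a basis of $\Z^n$, and each column of $M$ is a non-negative integral combination of them.

Suppose first that $u$ is one of the $v_l$. It does not occur in any $w_i$, because no $W_i$ contains both $a$ and $b$. So the other $n-1$ vectors $v_l$ span the same hyperplane as the $w_i$, and hence the same lattice. Their coordinate sums are therefore positive multiples of $k$. It follows that each $w_i$ is one of them, and $M''$ is a permutation matrix.

Otherwise, since the coordinates of $u$ are coprime, at least two $v_l$ occur in $u$. They are supported on $\{a,b\}$, so there are exactly two, say $v_{k+1}$ and $v_{k+2}$. The projections of $v_1,\dots,v_k$ to the $c$-coordinates are then independent. Let $m_{l,i}$ be the coefficient of $v_l$ in $w_i$. From (\ref{rel}) we get
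$$m_{l,1}+\cdots+m_{l,k}=(k-1)\,m_{l,0}\qquad(1\le l\le k).$$
As $M''$ has no zero row, $m_{l,0}\ge1$ for all $l\le k$. So $v_1+\cdots+v_k\le w_0$, and $v_1,\dots,v_k$ are the unit vectors of the letters $c_i$. Looking at $w_1$ and $w_k$, we see that the unit vectors of $a$ and $b$ are non-negative integral combinations of $v_{k+1}$ and $v_{k+2}$. So $M'$ is a permutation matrix.

\medskip
(2) Let $\varphi_j:G_{j-1}\to G_j$, $1\le j\le s$, be basic morphisms with $G_0=G_s=R$ whose product has matrix $M$. We show that some $G_j$ has at least $k$ vertices. Label $G_j$ by $\varphi_s\circ\cdots\circ\varphi_{j+1}$. The loops of $G_0$ are mapped to closed paths $\omega_0,\dots,\omega_k,\zeta$ of $G_j$. These form a basis of $H_1(G_j)$, and their labels have Parikh vectors $w_0,\dots,w_k,u$.

Let $K_j$ be the subgraph covered by the $\omega_i$. Then $K_0\ne G_0$ and $K_s=G_s$. Fix the last $j$ with $K_j\ne G_j$. By inspection of the basic morphisms, exactly one edge $e$ lies outside $K_j$, and $\varphi_{j+1}$ either contracts $e$ or is $f\mapsto fe$ or $f\mapsto ef$ with $f\in K_j$. So the label of $e$ is empty, or it is a factor of the label of an edge of $K_j$. The labels of the $\omega_i$ contain one $b$ in all. Consequently the label of a cycle of $G_j$ contains $b$ at most twice.

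A cycle through $e$ is an integral combination of the $\omega_i$ and $\zeta$, so $\zeta$ passes through $e$ exactly once. It follows that the cycles of $K_j$ are integral combinations of the $\omega_i$. The lengths of their labels are then positive multiples of $k$. Hence each $\omega_i$ is a single cycle.

Since $m\ge3$, the path $\zeta$ is a sum of at least two cycles. One of them avoids $e$, and its label contains only $a$ and $b$. By (\ref{rel}), it is a positive multiple of $\omega_1+\cdots+\omega_k-(k-1)\omega_0$. Therefore
$$\omega_1+\cdots+\omega_k\ge(k-1)\,\omega_0\quad\text{on every edge}.$$
Thus each edge of $\omega_0$ is missed by at most one of $\omega_1,\dots,\omega_k$. But each of these cycles differs from the cycle $\omega_0$, so it misses at least one edge of $\omega_0$. Hence $\omega_0$ has at least $k$ edges, and $G_j$ has at least $k=n-2$ vertices.

\medskip
Finally, by (1), any expression of $M$ as a product of non-negative integral $n\times n$ matrices has a factor equal to $M$ up to permutations of rows and columns. As $m$ is arbitrary, the last assertions follow. \hfill$\Box$

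\begin{thebibliography}{99}

\bibitem{BFR} P. C. Bell, E. Foster and D. Reidenbach, Irreducibility of endomorphisms of finitely generated free semigroups, arXiv:2603.15177.

\bibitem{CL} T. Coulbois and M. Lustig, Long turns, INP's and indices for free group automorphisms, \emph{Illinois J. Math.} 59 (2015).

\bibitem{Ei} H. Ei, Some properties of invertible substitutions of rank $d$, and higher dimensional substitutions, \emph{Osaka J. Math.} 40 (2003), 543--562.

\bibitem{Kh} B. Khan, The Hanna Neumann conjecture is true when one subgroup has a positive generating set, arXiv:math/0009152.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Pf} C. E. Pfaff, $\mathrm{Out}(F_r)$ train track automata I: Proper full fold decompositions, arXiv:2409.05599.

\bibitem{Fogg} N. Pytheas Fogg, \emph{Substitutions in Dynamics, Arithmetics and Combinatorics}, Lecture Notes in Math. 1794, Springer, 2002.

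\bibitem{St} J. R. Stallings, Topology of finite graphs, \emph{Invent. Math.} 71 (1983), 551--565.

\bibitem{TWZ} B. Tan, Z.-X. Wen and Y. Zhang, Decomposition theorem for invertible substitutions on three-letter alphabet, arXiv preprint, October 2002. See also: Invertible substitutions on a three-letter alphabet, \emph{C. R. Math. Acad. Sci. Paris} 336 (2003), 111--116.

\bibitem{WW} Z.-X. Wen and Z.-Y. Wen, Local isomorphisms of invertible substitutions, \emph{C. R. Acad. Sci. Paris S\'er. I} 318 (1994), 299--304.

\bibitem{WZ} Z.-X. Wen and Y. Zhang, Some remarks on invertible substitutions on three letter alphabet, \emph{Chinese Sci. Bull.} 44 (1999), 1755--1760.

\end{thebibliography}

\end{document}
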